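# Central extensions of twisted Witt algebras: Cayley transforms and periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson and Silvestrov reduced central extensions of quasi-hom-Lie algebras to a system of cocycle equations, in order to extend their Witt algebras of σ-derivations. We solve these equations for two large families. For an automorphism of any commutative algebra without points of period at most 4, we classify the central extensions with arbitrary kernel. For the non-linear Witt algebras, where σ(t)=qtˢ with |s|≥2, we determine the one-dimensional central extensions with nonzero twists on the kernel. The main cocycles are Cayley transforms of σ. The others come from cycles of length at most 4 of t↦qtˢ.

## 1. Introduction

### Setting

The field $\Bbbk$ has characteristic 0. A *quasi-hom-Lie algebra* [LS] is here a space $L$ with an alternating bracket and linear maps $\alpha,\beta$ such that
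$$[\alpha a,\alpha b]=\beta\alpha[a,b],\qquad \circlearrowleft\big([\alpha a_1,[a_2,a_3]]+\beta[a_1,[a_2,a_3]]\big)=0 .$$
This is the case $\omega=-1$ of [LS], which contains all the Witt-type examples.

The kernel of a central extension is a space $V$ with two operators $x=\alpha_V$ and $y=\beta_V$. If $\dim V=1$ we write $V=\Bbbk_{x,y}$. Two extensions are *weakly equivalent* if there is a bracket-preserving isomorphism between them inducing the identity on $V$ and $L$. They are *strongly equivalent* if it can also be chosen to commute with $\alpha$ and $\beta$. Write $\operatorname{Ext}^-(L,V)$ and $\operatorname{Ext}^+(L,V)$ for the spaces of weak and strong classes.

Let $A$ be a commutative unital algebra with an endomorphism $\sigma$. Let $g\in A$ satisfy $(1-\sigma)A\subseteq gA$, with $g$ and $\sigma(g)$ not zero divisors. The *twisted Witt algebra* $W$ of [HLS, LS] consists of the $\sigma$-derivations $a(1-\sigma)/g$. Identifying it with $A$, we have
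$$[a,b]=\frac{\sigma(a)b-a\sigma(b)}{g},\qquad \alpha=\sigma,\qquad \beta(a)=\frac{\sigma(g)}{g}\,a .$$

### Previous results

Theorems 7–9 of [LS] characterize central extensions by cocycle equations and identify weak classes with cocycles modulo coboundaries. That paper also gives sufficient conditions for strong equivalence. It does not solve the equations for its non-linear or multivariable Witt algebras.

The equations have been solved for $A=\Bbbk[t^{\pm1}]$, $\sigma(t)=qt$ with $q$ not a root of unity, and trivially twisted kernel. The result is the $q$-Virasoro algebra; see Hu [Hu, Prop. 3.6], Hartwig–Larsson–Silvestrov [HLS, §4], and the earlier work [AS]. Later computations treat other $\mathbb Z$-graded deformations, namely the $(p,q)$-, super- and $W(2,2)$-versions [ELMS, AMS, YY]. There are also general theories of universal central, abelian and non-abelian extensions of hom-Lie algebras [CKP, CG, ST].

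The non-linear algebras have non-scalar $\beta$, and their bracket does not respect the $\mathbb Z$-grading of $A$. Richard and Silvestrov studied their structure [RS]. To my knowledge, their central extensions have not been determined.

### New results

A *Cayley pair* $(c,\lambda)$ consists of an alternating bilinear map $c:A\times A\to V$ and a linear map $\lambda:A\to V$ such that
$$\lambda\circ\sigma=y^2\lambda,\qquad c(\sigma a,b)+y\,c(a,b)=\lambda(\sigma(a)b)-y\,\lambda(ab).\tag{1.1}$$
Formally, $c(a,b)=\lambda\big(\frac{\sigma-y}{\sigma+y}(a)\,b\big)$. For $V=\Bbbk$ and $y\ne0$, let $\mathcal C_y$ be the space of Cayley pairs. It is described by an exact sequence, proved in §3:
$$0\to \operatorname{Alt}^2\big(A/(\sigma+y)A\big)\to\mathcal C_y\to\Big(A\big/\big((\sigma-y^2)A+A\ker(\sigma+y)\big)\Big)^*\to0.\tag{1.2}$$

Every central extension can be written as $L\oplus V$ with
$$[(a,v),(b,v')]=([a,b],c(a,b)),\quad \alpha(a,v)=(\alpha a,xv+Fa),\quad \beta(a,v)=(\beta a,yv+Ha).$$
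We call $(c,F,H)$ its *triple*.

**Theorem A.** *Let $\sigma$ be an automorphism of $A$ such that each of $(\sigma^3-1)A$ and $(\sigma^4-1)A$ generates the unit ideal. Let $(V,x,y)$ be arbitrary. The strong classes of central extensions of $W$ by $V$ are represented, without repetition, by the triples $(c,F,0)$ such that*

- *$c$ belongs to a Cayley pair and $y(y-x)c=0$;*
- *$F:A\to\ker y$ is an arbitrary linear map.*

*In particular, for $V=\Bbbk_{x,y}$ with $y\neq0$, both $\operatorname{Ext}^+$ and $\operatorname{Ext}^-$ are isomorphic to $\mathcal C_y$ if $x=y$, and vanish otherwise.*

**Example.** Let $A=\Bbbk[\mathbb Z^d]$ and $\sigma(t^m)=\rho(m)t^m$, where the character $\rho$ satisfies $\rho^3\ne1$ and $\rho^4\ne1$. Let $x=y\ne0$. If $-y$ is not a value of $\rho$, then by (1.2) the classes are
$$c(t^m,t^n)=\frac{\rho(m)-y}{\rho(m)+y}\,\lambda_{m+n},$$
with $\lambda$ any function supported on $\rho^{-1}(y^2)$. If $-y$ is a value of $\rho$, they are the alternating forms supported on $\rho^{-1}(-y)\times\rho^{-1}(-y)$.

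For $d=1$, $\rho(m)=q^m$ and $y=1$, this recovers existence and uniqueness of the $q$-Virasoro algebra when $q$ is not a root of unity. At every root of unity of order at least 5, it gives an explicit infinite-dimensional space instead.

For the non-linear case, let $\Bbbk$ be algebraically closed and put
$$A=\Bbbk[t^{\pm1}],\quad \sigma(t)=\phi(t)=qt^s,\quad |s|\ge2,\quad g=\eta t^k(t-\phi(t)),\tag{1.3}$$
where $q,\eta\in\Bbbk^\times$ and $k\in\mathbb Z$. Let $N_r$ be the number of cycles of $\phi$ on $\Bbbk^\times$ of length exactly $r$:
$$N_1=|s-1|,\quad N_2=\tfrac12(s^2-1-N_1),\quad N_3=\tfrac13|s^3-s|,\quad N_4=\tfrac14(s^4-s^2).$$
For a 2-cycle $P=\{p,p'\}$, fix an ordering and put $\gamma_P=g(p')/g(p)=-(p'/p)^k$. Call $P$ *resonant* if $\gamma_P=\pm1$.

Let $n_\gamma$ count the resonant cycles with $\gamma_P=\gamma$, so that $n_\gamma=0$ for $\gamma\ne\pm1$. Let $m(z)$ count the unordered pairs of distinct resonant cycles with $\gamma_P\gamma_Q=z$. Finally, set
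$$r(y)=N_1\big(\mathbf 1_{y=1}+\mathbf 1_{y^2=s}+\mathbf 1_{y=s}\big)+N_2\mathbf 1_{y^2=-1}+N_3\mathbf 1_{y^3=1}.$$

**Theorem B.** *Assume (1.3), and let $V=\Bbbk_{x,y}$ with $z=xy\ne0$.*

**(a)** *If $x=y$, the map $\mathcal C_y\to\operatorname{Ext}^-(W,V)$, $(c,\lambda)\mapsto[c]$, has kernel of dimension $r(y)$ and cokernel of dimension $r(y)-\mathbf 1_{y=1}+m(y^2)$. In particular, it is an isomorphism for all but finitely many $y$. The space $\operatorname{Ext}^-$ is always infinite-dimensional in this case.*

**(b)** *If $x\ne y$ and $n_{-y}=0$, then*
$$\dim\operatorname{Ext}^-(W,V)=N_1\mathbf 1_{z=s^3}+N_2\mathbf 1_{z^2=s^2}+N_4\mathbf 1_{z^2=-1}+(n_1+n_{-1})\mathbf 1_{z=-s^2}+m(z).$$
*If $x\neq y$ and $n_{-y}>0$, the dimension is infinite. Proposition 8 describes the classes in both cases.*

**(c)** *The surjection $\operatorname{Ext}^+\to\operatorname{Ext}^-$ has kernel of dimension $s^2-1+2N_3+n_y\mathbf 1_{x=y}$.*

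**Corollary C (non-linear Virasoro algebras).** *Assume (1.3). Define an alternating form by*
$$c(t^n,t^{-s^jn})=(-1)^{j-1}q^{\,n(s^j-1)/(s-1)}\qquad(n\ne0,\ j\ge1),$$
*with all other values on monomials zero unless forced by antisymmetry. Then $(c,0,0)$ is a central extension of $W$ by $\Bbbk_{1,1}$ whose weak class is nonzero.*

On $\Bbbk[t^{\pm1}]$, the theorems do not cover $s\in\{0,-1\}$, or $s=1$ with $q$ of order at most 4. Theorem B does not cover $xy=0$.

The method is to show that cocycles are governed by functionals on the graphs of the first few iterates of $\sigma$. It is a discrete analogue of the Gelfand–Fuks idea of cochains supported on the diagonal [F].

## 2. Cocycle triples

For a quasi-hom-Lie algebra $L$, define $h:\Lambda^3L\to L\otimes L$ and $J:\Lambda^3L\to L$ by
$$h(a_1\wedge a_2\wedge a_3)=\ \circlearrowleft a_1\otimes[a_2,a_3],\qquad J=[\,,]\circ h.$$
Put
$$(\tau c)(a,b)=c(\alpha a,\alpha b),\qquad \psi_c(a,b)=c(\alpha a,b)+y\,c(a,b).$$
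Let $B$ be the space of *coboundaries* $\xi\circ[\,,]$, where $\xi:L\to V$ is linear.

Taking $V$-components in the two axioms gives the equations of [LS]. A triple with $c$ alternating defines an extension exactly when
$$\tau c-yx\,c=(yF+H\alpha)\circ[\,,],\qquad \psi_c\circ h+H\circ J=0.\tag{2.1}$$

**Proposition 1.** *Two triples are strongly equivalent if and only if they differ by $(\xi\circ[\,,],\ \xi\alpha-x\xi,\ \xi\beta-y\xi)$ for some $\xi$. They are weakly equivalent if and only if their first entries differ by a coboundary.*

*Suppose $y$ is invertible. Then an alternating $c$ occurs in a triple if and only if it is* admissible, *meaning that*
$$\tau c-yx\,c\in B\qquad\text{and}\qquad\psi_c\big(h(\ker J)\big)=0.\tag{2.2}$$
*Moreover, the kernel of $\operatorname{Ext}^+\to\operatorname{Ext}^-$ is the cokernel of a map*
$$\operatorname{Hom}(L/[L,L],V)\to\operatorname{Hom}(L/[L,L],V)\oplus\operatorname{Hom}(L/\operatorname{im}J,V)$$
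*whose kernel consists of the $\xi$ with $\xi\alpha=x\xi$ and $\xi\beta=y\xi$.*

*Proof.* An equivalence has the form $(a,v)\mapsto(a,v+\xi a)$. Substitution gives the first two claims.

The second condition in (2.2) says that the second equation of (2.1) can be solved for $H$. The first condition says that the first equation can then be solved for $F$.

A weakly trivial class contains a triple $(0,F,H)$, unique up to the action of maps $\xi$ killing $[L,L]$. By (2.1), the map $(F,H)\mapsto(yF+H\alpha,H)$ identifies these triples with the displayed direct sum. ∎

## 3. Forms supported on graphs

From now on $L=W$. We write tensors as functions of $u,v$ or of $u_1,u_2,u_3$, and we write $a(\phi u)$ for $(\sigma a)(u)$. We identify $a_1\wedge a_2\wedge a_3$ with $\det(a_j(u_i))$.

For $j\ge0$, define surjective homomorphisms $A\otimes A\to A$ by
$$\pi_j(a\otimes b)=\sigma^j(a)b,\qquad\pi_{-j}(a\otimes b)=a\sigma^j(b).$$
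Expanding the determinant and using $g[\,,]=\pi_1-\pi_{-1}$ gives, for $f\in\Lambda^3A$,
$$g(v)\,h(f)=f(u,\phi v,v),\qquad g\,\sigma(g)\,J(f)=f(t,\phi t,\phi^2t).\tag{3.1}$$
Consequently
$$\pi_0h=\pi_1h=0,\qquad\pi_{-1}h=-gJ,\qquad\pi_2h=-\sigma(g)J.\tag{3.2}$$

For $\lambda:A\to V$, put $\ell_j\lambda=\lambda\circ\pi_j$ and $\tau\lambda=\lambda\circ\sigma$. Let $D$ be the space of forms $\sum_{j=-1}^2\ell_j\lambda_j$. By (3.2), every element of $D$ kills $h(\ker J)$. Since $g$ is not a zero divisor, the coboundaries are exactly the forms $d\xi=\ell_1\xi-\ell_{-1}\xi$.

Transposition $\psi\mapsto\psi^t$ exchanges $\ell_j$ and $\ell_{-j}$. Define $(T\psi)(a,b)=\psi(b,\sigma a)$. Then $T^2=\tau$ and
$$T\ell_{-1}\lambda=\ell_2\lambda,\quad T\ell_0\lambda=\ell_1\lambda,\quad T\ell_1\lambda=\ell_0\tau\lambda,\quad T\ell_2\lambda=\ell_{-1}\tau\lambda.\tag{3.3}$$
Thus $TD\subseteq D$ and $\tau B\subseteq B$. For alternating $c$,
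$$\psi_c=(y-T)c,\qquad (y+T)\psi_c=(y^2-\tau)c.\tag{3.4}$$
In particular,
$$\psi_{d\xi}=\ell_2\xi+y\ell_1\xi-\ell_0\tau\xi-y\ell_{-1}\xi.\tag{3.5}$$
So if $\psi_c\in D$, we can arrange $\lambda_2=0$ by subtracting a coboundary from $c$. For such forms,
$$(y+T)\sum_{j=-1}^1\ell_j\lambda_j=\ell_2\lambda_{-1}+\ell_1(\lambda_0+y\lambda_1)+\ell_0(\tau\lambda_1+y\lambda_0)+y\ell_{-1}\lambda_{-1}.\tag{3.6}$$

A Cayley pair has $\psi_c=\ell_1\lambda-y\ell_0\lambda$. By (3.2), (3.4) and (3.6), it satisfies
$$\psi_c\circ h=0,\qquad\tau c=y^2c.\tag{3.7}$$
Hence $(c,0,0)$ solves (2.1) when $x=y$.

**Lemma 2.** *Let $V=\Bbbk$. A form $\psi$ equals $\psi_c$ for some alternating $c$ if and only if $(y+T)\psi$ is alternating and $\psi(\ker(\sigma+y),A)=0$.*

*Proof.* Necessity is clear. Conversely, the rule $c((\sigma+y)a,b)=\psi(a,b)$ is well defined on $(\sigma+y)A\times A$. It is alternating on $(\sigma+y)A$, because $\psi(a,(\sigma+y)a)=((y+T)\psi)(a,a)$. Extend it by antisymmetry, and by zero on pairs from a complement of $(\sigma+y)A$. ∎

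Applying the lemma to $\psi=\ell_1\lambda-y\ell_0\lambda$ with $\tau\lambda=y^2\lambda$ proves (1.2).

## 4. Proof of Theorem A

The hypothesis implies that $(\sigma^n-1)A$ generates the unit ideal for $1\le n\le4$. Thus $g$ is a unit.

The ideal $\mathfrak p_j=\ker\pi_j$ is generated by the elements $a(u)-a(\phi^jv)$. Hence $\mathfrak p_{-2},\dots,\mathfrak p_2$ are pairwise comaximal. By the Chinese remainder theorem, $[W,W]=W$, and
$$\sum_{j=-2}^2\ell_j\lambda_j=0\quad\Longrightarrow\quad\text{all }\lambda_j=0.\tag{4.1}$$

For $i\ne j$, let $\mathfrak q_{ij}\subset A^{\otimes3}$ be generated by the elements $a(u_i)-a(\phi u_j)$. The group $S_3$ acts simply transitively on the six index pairs.

**Step 1: $h(\ker J)$ contains $\bigcap_{j=-1}^2\mathfrak p_j=\prod_{j=-1}^2\mathfrak p_j$.** The surjection $G\mapsto G(u,\phi v,v)$ kills $\mathfrak q_{23}$. It maps $\mathfrak q_{32},\mathfrak q_{31},\mathfrak q_{21},\mathfrak q_{13},\mathfrak q_{12}$ onto $(1),\mathfrak p_{-1},\mathfrak p_0,\mathfrak p_1,\mathfrak p_2$, respectively.

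Given $\Theta\in\prod\mathfrak p_j$, choose $G$ in the product of these five ideals with image $g(v)\Theta$. Every nontrivial permutation of $G$ lies in $\mathfrak q_{23}$. So $f=\sum_{w\in S_3}\operatorname{sgn}(w)\,wG$ satisfies $h(f)=\Theta$. By (3.2), $J(f)=0$.

**Step 2: $J$ is onto.** The surjection $G\mapsto G(t,\phi t,\phi^2t)$ has kernel $\mathfrak q_{21}+\mathfrak q_{32}$. It maps each of the other four ideals onto $(1)$. Its kernel is therefore comaximal with each nontrivial permutation of itself. Choose $G$ with prescribed image and lying in the five permuted kernels. Antisymmetrize it and apply (3.1).

**Step 3: classification.** Let $(c,F,H)$ solve (2.1). Step 1 gives $\psi_c\in D$, and after a strong equivalence we may assume $\lambda_2=0$.

The form (3.6) is alternating by (3.4). So (4.1) gives, in turn,
$$\lambda_{-1}=0,\qquad\lambda_0=-y\lambda_1,\qquad\tau\lambda_1=y^2\lambda_1.$$
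Thus $(c,\lambda)$ is a Cayley pair with $\lambda=\lambda_1$. Now (3.7) and Step 2 give $H=0$.

Put $Y=y(y-x)$. The first equation of (2.1) reads $Yc=d\xi$, where $\xi(a)=yF(a/g)$. Applying $Y$ to (1.1) gives
$$Yyc=\ell_1(Y\lambda)-\ell_0(Yy\lambda)-\ell_2\xi+\ell_0\tau\xi .$$
The left side is alternating, so $\xi=0$ by (4.1). Hence $Yc=0$ and $yF=0$.

Conversely, all the listed triples solve (2.1), by (3.7). If $d\xi$ belongs to a Cayley pair, then $\xi=0$ by (3.5) and (4.1). So different listed triples are strongly inequivalent, and different listed forms $c$ are weakly inequivalent. Finally, (4.1) shows that $c$ determines $\lambda$. ∎

## 5. The non-linear case: a normal form

For the rest of the paper assume (1.3), with $V=\Bbbk_{x,y}$ and $z=xy\ne0$.

### Preliminaries

The element $g_n=t-\phi^n(t)$ has simple zeros, which form the set $\operatorname{Fix}\phi^n$.

Considering exponents of largest absolute value shows that $\ker(\sigma-\kappa)$ is $\Bbbk$ for $\kappa=1$ and zero for other scalars $\kappa$. It also shows that the $t^n$ with $s\nmid n$ are independent modulo $(\sigma-\kappa)A$. So $\tau-\kappa$ has infinite-dimensional kernel on $A^*$. It is onto if $\kappa\ne1$, and it has image $\{\lambda:\lambda(1)=0\}$ if $\kappa=1$.

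Put $\varepsilon_p^n(a)=((t\,d/dt)^na)(p)$ and $\varepsilon_p=\varepsilon_p^0$. Then $\tau\varepsilon_p^n=s^n\varepsilon_{\phi p}^n$. A functional killing a nonzero ideal of $A$ is a finite combination of the $\varepsilon_p^n$. A finitely supported functional on $A$ or $A\otimes A$ kills an ideal if and only if its component at each point does. We write $\mu\wedge\nu=\mu\otimes\nu-\nu\otimes\mu$.

Set
$$\Pi=(v-\phi u)(u-v)(u-\phi v),\qquad\Omega=\Pi\cdot(u-\phi^2v).$$
The annihilator of a finite intersection of subspaces is the sum of their annihilators. Hence $D=(\Omega)^\perp$ and $\sum_{j=-1}^1\ell_jA^*=(\Pi)^\perp$. The alternating elements of the latter space are exactly the coboundaries. Since $\Pi$ is antisymmetric, for alternating $c$ we obtain
$$c\in B\iff c(\Pi G)=0\text{ for all symmetric }G.\tag{5.1}$$

For a 2-cycle $P=\{p,p'\}$, put
$$\chi_P=\varepsilon_p+\gamma_P\varepsilon_{p'},\qquad U_P=\langle\varepsilon_p,\varepsilon_{p'},\varepsilon_p^1,\varepsilon_{p'}^1\rangle .$$
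The functional $\chi_P$ kills all brackets, and $\tau^2\chi_P=\chi_P$. If $P$ is resonant, then $\tau\chi_P=\gamma_P\chi_P$. The space $U_P$ is $\tau$-stable. Since $\Omega$ vanishes to order 2 on $P\times P$, we have $U_P\otimes\chi_P\subseteq D$.

### Gluing

**Lemma 3.** *Let $Z_1,\dots,Z_n$ be elements of a commutative ring. Suppose the quotient by each $Z_i$ is a UFD in which the other $Z_j$ are nonzero and pairwise coprime. If $G_i\equiv G_j\pmod{(Z_i,Z_j)}$ for all $i,j$, then some $G$ satisfies $G\equiv G_i\pmod{Z_i}$ for all $i$.*

*Proof.* Suppose $G$ works for all $i<j$. Modulo $Z_j$, the element $G_j-G$ is divisible by each of $Z_1,\dots,Z_{j-1}$, hence by their product. Add the corresponding multiple of that product to $G$, and continue. ∎

**Lemma 4.** *We have $[W,W]=\bigcap_P\ker\chi_P$, where $P$ runs over all 2-cycles.*

*Proof.* Let $b$ be killed by every $\chi_P$. Then $gb+\sigma(gb)$ vanishes on $\operatorname{Fix}\phi^2$, so it is divisible by $g_2$. Lemma 3, applied to $u-\phi v$ and $v-\phi u$, gives $G$ with $\pi_1G=gb$ and $\pi_{-1}G=-gb$. The bracket maps $G$ to $2b$. ∎

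**Lemma 5.** *Let $\Theta(u,v)$ be divisible by each of*
$$v-\phi u,\qquad\phi v-\phi u,\qquad u-\phi v,\qquad u-\phi^2v,$$
*and suppose $(1\otimes\chi_P)\Theta=0$ for all $P$. Then $\Theta\in h(\ker J)$.*

*Proof.* Put $\tilde\Theta=g(v)\Theta$. As in Lemma 4, $g_2(v)$ divides $\tilde\Theta(u,v)+\tilde\Theta(u,\phi v)$. For each permutation $(l,i,j)$ of $(1,2,3)$, put
$$Z_{ij}=u_i-\phi u_j,\qquad G_{ij}=\operatorname{sgn}(l,i,j)\,\tilde\Theta(u_l,u_j).$$

Modulo $Z_{23}$, write $(u_1,u_2,u_3)=(u,\phi v,v)$. Then $Z_{32}$ becomes $g_2(v)$, and the other four $Z_{ij}$ become the four displayed binomials. These five elements are pairwise coprime. Indeed, up to units they are polynomials in monomials with the pairwise non-proportional exponent vectors
$$(0,1),\quad(s,-1),\quad(1,-1),\quad(1,-s),\quad(1,-s^2).$$

The hypotheses give $G_{23}\equiv G_{32}$ modulo $(Z_{23},Z_{32})$. They also give $G_{23}\in(Z_{23},Z_{ij})$ for the other four pairs $(i,j)$. By symmetry, all hypotheses of Lemma 3 hold.

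Let $G$ be the resulting element. The family $(G_{ij})$ is equivariant up to the sign character, so $f=\frac16\sum_w\operatorname{sgn}(w)\,wG$ satisfies the same congruences. Thus $h(f)=\Theta$, and $J(f)=0$ by (3.2). ∎

**Proposition 6.** *Let $c$ be alternating, with $\tau c-zc\in B$. Then $c$ is admissible if and only if*
$$\psi_c\equiv\sum_{P\text{ resonant}}\mu_P\otimes\chi_P\pmod D\tag{5.2}$$
*for some $\mu_P\in A^*$. These can be chosen so that*
$$\tau\mu_P\equiv z\gamma_P\mu_P\pmod{U_P}.\tag{5.3}$$

*Proof.* Sufficiency follows from (3.2) and $\operatorname{im}h\subseteq A\otimes[W,W]$.

Let $c$ be admissible. By Lemma 5,
$$\psi_c\in D+(\phi v-\phi u)^\perp+\sum_PA^*\otimes\chi_P .$$
The operator $\tau$ maps the middle summand into $\ell_0A^*$. Also $\tau\psi_c\equiv z\psi_c\pmod D$, by (3.5). Applying $z^{-2}\tau^2$ therefore gives $\psi_c\equiv\sum_P\mu_P\otimes\chi_P$, where the sum is over all 2-cycles.

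The congruence $\tau\psi_c\equiv z\psi_c$ now says
$$\sum_P\Big((\gamma_P\tau\mu_P-z\mu_P)\otimes\varepsilon_p+(\tau\mu_P-z\gamma_P\mu_P)\otimes\varepsilon_{p'}\Big)\in D .$$
So the coefficient of $\varepsilon_p$ kills the ideal generated by
$$\Omega(t,p)=(p-\phi t)(t-p)^2(t-p').$$
This polynomial has double zeros at $p,p'$ and simple zeros at the other preimages of $p$. Hence $\tau$ maps the coefficient of $\varepsilon_p$ into $U_P$. The same holds for the coefficient of $\varepsilon_{p'}$.

After replacing $\mu_P$ by $z^{-2}\tau^2\mu_P$, both coefficients lie in $U_P$. This gives (5.3), and also $z(\gamma_P^2-1)\mu_P\in U_P$. So the non-resonant terms lie in $D$. ∎

## 6. The resonant terms

Let $P=\{p,p'\}$ be a 2-cycle, and use formal logarithmic coordinates $X,Y$ at a point of $P\times P$. Up to a nonzero scalar, the leading form of $\Omega$ is $(X-Y)(X-s^2Y)$ at $(p,p)$, and $(Y-sX)(X-sY)$ at $(p,p')$.

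A functional of order at most 2 at such a point lies in $D$ exactly when its second-order part kills the leading form. Thus, modulo $D$,
$$\begin{aligned}
\varepsilon_p\otimes\varepsilon_p^2&\equiv s^2\,\varepsilon_p^2\otimes\varepsilon_p\not\equiv0,&\qquad\varepsilon_p^1\otimes\varepsilon_p^1&\equiv-\tfrac{1+s^2}{2}\,\varepsilon_p^2\otimes\varepsilon_p,\\
\varepsilon_p\otimes\varepsilon_{p'}^2&\equiv\varepsilon_p^2\otimes\varepsilon_{p'}\not\equiv0,&\varepsilon_p^1\otimes\varepsilon_{p'}^1&\equiv-\tfrac{1+s^2}{2s}\,\varepsilon_p^2\otimes\varepsilon_{p'}.
\end{aligned}\tag{6.1}$$
The same relations hold with $p$ and $p'$ exchanged.

For resonant $P$, define
$$\theta_P=\frac{2s(1-\gamma_Py)}{1+s^2}\,\varepsilon_p^1\wedge\varepsilon_{p'}^1+\frac{y+\gamma_Ps^2}{1-s^2}\big(\varepsilon_p^2\wedge\varepsilon_p-\varepsilon_{p'}^2\wedge\varepsilon_{p'}\big).$$
Then
$$\tau\theta_P=-s^2\theta_P,\qquad\psi_{\theta_P}\equiv(y^2+s^2)(\varepsilon_p^2-\gamma_P\varepsilon_{p'}^2)\otimes\chi_P\pmod D.\tag{6.2}$$
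The first formula is immediate. For the second, put
$$\Xi(a,b)=\varepsilon_p^2\otimes(a\varepsilon_p+b\varepsilon_{p'})-\varepsilon_{p'}^2\otimes(a\varepsilon_{p'}+b\varepsilon_p).$$
By (6.1), the two summands of $\theta_P$ contribute $(1-\gamma_Py)\,\Xi(s^2,-y)$ and $(y+\gamma_Ps^2)\,\Xi(y,1)$. Their sum is $(y^2+s^2)\,\Xi(1,\gamma_P)$, as claimed.

For distinct resonant cycles $P,Q$, the form $\chi_Q\wedge\chi_P$ has $\tau$-eigenvalue $\gamma_P\gamma_Q$, and
$$\psi_{\chi_Q\wedge\chi_P}=(y+\gamma_Q)\chi_Q\otimes\chi_P-(y+\gamma_P)\chi_P\otimes\chi_Q.\tag{6.3}$$

**Lemma 7.** *Let $\mathcal P$ be a set of resonant cycles. For $P\in\mathcal P$, let $\mu_P$ satisfy (5.3), and let $a_P,b_P$ be nonzero scalars. Suppose that*
$$\Sigma=\sum_{P\in\mathcal P}(a_P\,\mu_P\otimes\chi_P+b_P\,\chi_P\otimes\mu_P)\in D+D^t .$$
*Then*
$$\mu_P\equiv\kappa_P\varepsilon_p^2+\kappa'_P\varepsilon_{p'}^2+\sum_{Q\in\mathcal P\setminus\{P\}}\kappa_{PQ}\chi_Q\pmod{U_P},$$
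*where*
$$a_P\kappa_{PQ}+b_Q\kappa_{QP}=0,\qquad a_P\gamma_P\kappa_P+b_P\kappa_P'=0,\qquad a_P\kappa'_P+b_P\gamma_P\kappa_P=0.$$

*Proof.* The form $\Sigma$ kills the ideal generated by $\Omega'=\Omega\cdot(v-\phi^2u)$. Evaluating it on multiples of $g_2(u)\Omega'$ shows that $\mu_P$ kills the ideals generated by $g_2(t)\Omega'(t,p)$ and by $g_2(t)\Omega'(t,p')$.

The map $\phi^2$ sends the zeros of these polynomials into $\operatorname{Fix}\phi^2$. Since $\mu_P\equiv z^{-2}\tau^2\mu_P$ modulo $U_P$, the functional $\mu_P$ is supported on $\operatorname{Fix}\phi^2$. The multiplicities of the zeros show that it has order at most 2 on $P$, and order 0 elsewhere.

Now $\Omega'$ does not vanish on $(\operatorname{Fix}\phi^2\setminus P)\times P$, so the components of $\Sigma$ there are zero. Hence $\mu_P$ has no component outside the cycles of $\mathcal P$. For $Q\in\mathcal P\setminus\{P\}$ we get
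$$a_P\,\mu_P|_Q\otimes\chi_P+b_Q\,\chi_Q\otimes\mu_Q|_P=0.$$
This gives the stated form of $\mu_P$ and the first relation.

At $(p,p')$ and $(p',p)$, the elements $\Omega'$ and $\Omega$ differ by a local unit. Applying (6.1) to the components of $\Sigma$ at these two points gives the other two relations. ∎

For admissible $c$, combining (3.4) and (5.2) gives
$$y(y-x)\,c\equiv\sum_{P\text{ resonant}}(y\,\mu_P\otimes\chi_P+\gamma_P\,\chi_P\otimes\mu_P)\pmod D.\tag{6.4}$$

## 7. Proof of Theorem B(b)

For $p\in\operatorname{Fix}\phi^4$, define
$$\zeta_p=\begin{cases}\varepsilon_p^3\wedge\varepsilon_p&\text{if $p$ is fixed},\\ \varepsilon_p^1\wedge\varepsilon_p&\text{if $p$ has period }2,\\ \varepsilon_p\wedge\varepsilon_{\phi^2p}&\text{if $p$ has period }4.\end{cases}$$
Let $O$ be the orbit of $p$. In the three cases, $\Omega$ vanishes on $O\times O$ to order 4, 2 and 1, respectively. Hence $\psi_{\zeta_p}\in D$.

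At $(p,\phi^2p)$, the leading form of $\Pi$ is a nonzero multiple of $(Y-sX)(X-Y)(X-sY)$, of $X-Y$, or of $1$, respectively. So for symmetric $G$,
$$\zeta_p(\Pi G)=C_p\,G(p,\phi^2p),\qquad C_p\ne0.\tag{7.1}$$

Let $\mathcal S$ be the span of the $\zeta_p$. In period 4 we have $\zeta_{\phi^2p}=-\zeta_p$. By (7.1), there are no other relations, even modulo $B$. The operator $\tau$ is diagonalizable on $\mathcal S$. Each fixed point contributes the eigenvalue $s^3$, each 2-cycle contributes $\pm s$, and each 4-cycle contributes $\pm\sqrt{-1}$.

Let $\mathcal G$ be the span of the following forms:

- the $\theta_P$ and the $\chi_Q\wedge\chi_P$, for resonant $P,Q$;
- the $\mu\wedge\chi_P$, for $\mu\in A^*$ and resonant $P$ with $\gamma_P=-y$.

This space is $\tau$-stable, and every form in $\mathcal S+\mathcal G+B$ satisfies (5.2).

**Proposition 8.** *If $x\ne y$, then $\operatorname{Ext}^-(W,V)$ is the $z$-eigenspace of $\tau$ on $(\mathcal S+\mathcal G+B)/B$.*

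*Proof.* By Proposition 6, it suffices to show that every admissible $c$ lies in $\mathcal S+\mathcal G+B$.

*Step 1: there is $c_1\in\mathcal G$ with $\psi_{c-c_1}\in D$.* If $\gamma_P=-y$, then $y^2=1$, and (5.3) gives
$$\psi_{\mu_P\wedge\chi_P}\equiv(y-x)\,\mu_P\otimes\chi_P\pmod D.$$
This accounts for those terms of (5.2).

For the other cycles, add (6.4) to its transpose and apply Lemma 7 with $a_P=b_P=y+\gamma_P$. The sum $\kappa_{PQ}\chi_Q\otimes\chi_P+\kappa_{QP}\chi_P\otimes\chi_Q$ is then a multiple of (6.3). Also $\kappa_P'=-\gamma_P\kappa_P$.

If $\kappa_P\ne0$, the second-order terms of (5.3) force $z=-s^2$. Then $y^2+s^2=y(y-x)\ne0$, so by (6.2) a multiple of $\theta_P$ accounts for this term.

*Step 2: if $c_0$ is alternating and $\psi_{c_0}\in D$, then $c'=(y^2-\tau)c_0\in\mathcal S+B$.* Subtract a coboundary so that $\lambda_2=0$, and put $\nu=\lambda_{-1}$. By (3.6), $c'\equiv\ell_2\nu$ modulo $(\Pi)^\perp$. Transposing gives $c'\equiv-\ell_{-2}\nu$.

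Hence $\ell_{-2}\nu\in D$. This means that $\nu$ kills the ideal generated by $\Omega(t,\phi^2t)=\Pi(t,\phi^2t)\,g_4$. Therefore
$$c'(\Pi G)=-\nu\big(\Pi(t,\phi^2t)\,G(t,\phi^2t)\big)$$
is a linear combination of the values $G(p,\phi^2p)$ with $p\in\operatorname{Fix}\phi^4$. Now apply (7.1) and (5.1).

Finally, with $c_0=c-c_1$ we have, modulo $B$,
$$y(y-x)c\equiv(y^2-\tau)c_0+(y^2-\tau)c_1\in\mathcal S+\mathcal G+B.\qquad∎$$

Suppose $n_{-y}=0$. Then $\tau$ is diagonalizable on the finite-dimensional space $\mathcal S+\mathcal G$. Its possible eigenvalues $s^3,\pm s,\pm\sqrt{-1},-s^2,\pm1$ are distinct.

When $z=-s^2$, the $\theta_P$ are independent modulo $B$, by (6.1) and (6.2). The $\chi_Q\wedge\chi_P$, one for each unordered pair, are independent modulo $B$ because $\Pi$ does not vanish on $P\times Q$. Counting eigenvectors gives the formula in (b).

Suppose instead that $\gamma_P=-y$ for some resonant $P$. Every $\mu$ in the infinite-dimensional space $\ker(\tau+x)$ gives an admissible form $\mu\wedge\chi_P$, with $\psi=(y-x)\mu\otimes\chi_P$. This form can be a coboundary only if $\mu$ kills $\Omega(t,p)A$, and such $\mu$ form a finite-dimensional space. This proves (b). ∎

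## 8. Proof of Theorem B(a)

Let $x=y$. Let $\mathcal E_0\subseteq\operatorname{Ext}^-$ consist of the classes with $\psi_c\in D$. It contains the image of $\mathcal C_y$.

### Step 1: $\mathcal E_0$ has codimension $m(y^2)$

The right side of (6.4) now lies in $D$. Apply Lemma 7 with $a_P=y$ and $b_P=\gamma_P$. It gives $\kappa_P'=-y\kappa_P$ and $(1-y^2)\kappa_P=0$. By (6.1), the component at $(p,p)$ gives $(y+\gamma_Ps^2)\kappa_P=0$. Since $|s|\ge2$, we conclude that $\kappa_P=\kappa_P'=0$.

The remaining coefficients satisfy
$$y\kappa_{PQ}+\gamma_Q\kappa_{QP}=0,\qquad\gamma_P\kappa_{PQ}+y\kappa_{QP}=0 .$$
The solution space is a line if $\gamma_P\gamma_Q=y^2$, and zero otherwise. The forms $\chi_Q\otimes\chi_P$ with $P\ne Q$ are independent modulo $D$. It remains to realize each line by an admissible form.

By (6.3), the form $\chi_Q\wedge\chi_P$ does this unless $\gamma_P=\gamma_Q=-y$. In that case put $\chi=\chi_P-\chi_Q$. Since $\chi(1)=0$, there is $\mu$ with $(\tau+y)\mu=\chi$. Then $c=\mu\wedge\chi$ satisfies $\tau c=y^2c$ and
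$$\psi_c=\chi\otimes\chi\equiv-\chi_P\otimes\chi_Q-\chi_Q\otimes\chi_P\pmod D,$$
as required.

### Step 2: an exact sequence

Let $\tilde D=\bigoplus_{j=-1}^2L_jA^*$ be a formal direct sum of four copies of $A^*$, with $T$ acting by the rules (3.3). Let $\tilde B=\{L_1\xi-L_{-1}\xi:\xi\in A^*\}$. Let $R$ be the kernel of the map $\tilde D\to D$ sending $L_j$ to $\ell_j$, and put $R_B=R\cap\tilde B$.

For each pair $(M,M_0)$ among $(R,R_B)$, $(\tilde D,\tilde B)$ and $(D,B)$, consider the complex in degrees $0,1,2$
$$M_0\xrightarrow{\,y-T\,}M\xrightarrow{\,y+T\,}M/M_0 .$$
Denote its cohomology by $H^i(M)$. The three complexes form a short exact sequence.

By (3.5) and (3.6), we have $H^0(\tilde D)=0$ and
$$H^1(\tilde D)\cong\Lambda:=\{\lambda:\tau\lambda=y^2\lambda\},$$
where $\lambda$ corresponds to $L_1\lambda-yL_0\lambda$.

In $H^2(\tilde D)$ we have $L_{\pm1}\lambda=-yL_0\lambda$ and $L_2\lambda=y^2L_0\lambda$. The remaining relations say that $L_0(\tau-y^2)\lambda=0$. The long exact sequence is therefore
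$$0\to H^0(D)\to H^1(R)\to\Lambda\to H^1(D)\to H^2(R)\to A^*/(\tau-y^2)A^*.\tag{8.1}$$

### Step 3: $\dim H^1(R)=\dim H^2(R)=r(y)$

Evaluate a relation $\sum\ell_j\lambda_j=0$ on multiples of $\Pi$, of $(u-v)(u-\phi v)$, and of $u-v$. This gives the following.

- $\lambda_2$ kills $g_2g_3\sigma(g_1)A$.
- If $\lambda_2=0$, then $\lambda_{-1}$ kills $g_1g_2A$.
- If also $\lambda_{-1}=0$, then $\lambda_1$ kills $g_1A$, and it determines $\lambda_0$.

So $R$ is finite-dimensional. Let $R'$ be the Fitting summand of $R$ on which $\tau$ is invertible. Only periodic zeros of the three polynomials contribute to $R'$. Counting them with multiplicity gives
$$\dim R'\le(3N_1+2N_2+3N_3)+(2N_1+2N_2)+N_1=6N_1+4N_2+3N_3.\tag{8.2}$$

We now exhibit that many independent relations. Suppose $\tau\nu=\kappa\nu$ with $\kappa\ne0$. For $f=\sum_{j=-1}^2f_jw^j$, put
$$f\cdot\nu=\kappa^{-1}f_{-1}L_{-1}\nu+\sum_{j=0}^2f_jL_j\nu .$$
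By (3.3), $T$ acts on these elements by $f(w)\mapsto wf(\kappa/w)$.

If $p$ is fixed, the Leibniz rule shows that $f\cdot\varepsilon_p^n$ maps to $\sum_i\binom ni f(s^i)\,\varepsilon_p^i\otimes\varepsilon_p^{n-i}$. So it lies in $R$ when $f$ vanishes at $1,s,\dots,s^n$. If $\nu$ is an eigenvector of order 0 supported on an $e$-cycle with $e=2$ or $3$, then $f\cdot\nu\in R$ when $w^e-1$ divides $f$. We obtain the following relations.

| $\nu$ | $\kappa$ | polynomials $f$ | eigenvalues of $-T$ on the unstarred $f$ |
|---|---|---|---|
| $\varepsilon_p$, $p$ fixed | $1$ | $w-1,\ (w-w^{-1})^\star,\ (1-w^2)^\star$ | $1$ |
| $\varepsilon_p^1$, $p$ fixed | $s$ | $E,\ wE$, where $E=(w-1)(w-s)/w$ | $\pm\sqrt s$ |
| $\varepsilon_p^2$, $p$ fixed | $s^2$ | $(w-1)(w-s)(w-s^2)/w$ | $s$ |
| $\varepsilon_p+\varepsilon_{p'}$ | $1$ | $(w-w^{-1})^\star,\ (1-w^2)^\star$ | none |
| $\varepsilon_p-\varepsilon_{p'}$ | $-1$ | $E,\ wE$, where $E=w-w^{-1}$ | $\pm\sqrt{-1}$ |
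| three eigenvectors on a 3-cycle | $\kappa^3=1$ | $w^2-w^{-1}$ | $\kappa^2$ |

These relations are independent and attain the bound (8.2). So they form a basis of $R'$.

The space $R_B$ is isomorphic to the annihilator of $g[W,W]$, which has dimension $N_1+N_2$ by Lemma 4. Hence the starred entries span $R_B\oplus TR_B$.

The complex of the pair $(R_B\oplus TR_B,R_B)$ is acyclic. So $H^1(R)$ and $H^2(R)$ are the kernel and cokernel of $y+T$ on $R/(R_B\oplus TR_B)$. The nilpotent summand contributes nothing, since $y\ne0$. The last column of the table shows that both dimensions equal $r(y)$.

### Step 4: conclusion

The kernel of $\mathcal C_y\to\mathcal E_0$ consists of the Cayley pairs $(c,\lambda)$ with $c\in B$. On this space, projection to $\lambda$ has kernel $H^0(D)$ and image $\ker(\Lambda\to H^1(D))$. By (8.1), the space has dimension $r(y)$.

The assignment $[c]\mapsto[\psi_c]$ induces an injection
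$$\operatorname{coker}(\mathcal C_y\to\mathcal E_0)\hookrightarrow\operatorname{coker}(\Lambda\to H^1(D)).$$
If $y\ne-1$, then $\sigma+y$ is injective, and Lemma 2 together with (3.4) shows that this injection is onto. If $y=-1$, its target is zero because $r(-1)=0$. In all cases, then, the cokernel is isomorphic to the kernel of the last arrow of (8.1).

For $y^2\ne1$, that arrow has zero target. For $y=-1$, it has zero source. For $y=1$, its target is one-dimensional and it is onto: for a fixed point $p$, the relation $L_0\varepsilon_p-L_1\varepsilon_p$ maps to $2\varepsilon_p$.

So $\operatorname{coker}(\mathcal C_y\to\mathcal E_0)$ has dimension $r(y)-\mathbf 1_{y=1}$. Adding the codimension from Step 1 gives the stated cokernel. Finally, $\mathcal C_y$ is infinite-dimensional by (1.2). ∎

## 9. Proofs of Theorem B(c) and Corollary C

**Proof of Theorem B(c).** By Lemma 4, $W/[W,W]$ is finite-dimensional. By Proposition 1, the required dimension is therefore
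$$\operatorname{codim}(\operatorname{im}J)+\dim\{\xi\in\operatorname{span}(\chi_P):\ \tau\xi=x\xi,\ \xi\beta=y\xi\}.$$
The equation $\tau\chi_P=x\chi_P$ holds exactly when $P$ is resonant and $\gamma_P=x$. For such $P$, we have $\chi_P\beta=\gamma_P\chi_P$. So the second summand is $n_y\mathbf 1_{x=y}$.

An antisymmetric Laurent polynomial is the Vandermonde determinant times a symmetric one. Hence (3.1) gives $\operatorname{im}J=g_2A_0$, where
$$A_0=\{G(t,\phi t,\phi^2t):G\text{ symmetric}\}.$$
Since $\dim A/g_2A=s^2-1$, it remains to show that $\dim A/A_0=2N_3$. The algebra $A_0$ is finitely generated and $A$ is finite over it. So we may compute after completing at the maximal ideals of $A_0$.

Two points lie over the same maximal ideal exactly when their multisets $\{p,\phi p,\phi^2p\}$ agree. Distinct such points lie on a common cycle of length at most 4. On a cycle of length 2 or 4, the multisets are distinct. Thus the fibres with more than one point are exactly the 3-cycles.

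For $n\ge1$, put $S_n=t^n+(\phi t)^n+(\phi^2t)^n\in A_0$. Then
$$\varepsilon_p^1(S_n)=n\big(p^n+s(\phi p)^n+s^2(\phi^2p)^n\big).$$
Distinct nonzero geometric sequences of this form are independent, and $1+s+s^2\ne0$. So $\varepsilon_p^1$ is nonzero on $A_0$. The two completions therefore agree at every one-point fibre.

On a 3-cycle, the three functionals $\varepsilon_p^1$ are independent on $A_0$, because the circulant matrix with first row $(1,s,s^2)$ has determinant $(1-s^3)^2\ne0$. Let $\mathfrak n$ be the radical of $\hat A\cong\Bbbk[[X]]^3$. The maximal ideal of $\hat A_0$ maps onto $\mathfrak n/\mathfrak n^2$, so its $j$-th power maps onto $\mathfrak n^j/\mathfrak n^{j+1}$. By completeness, $\hat A_0=\Bbbk+\mathfrak n$, which has codimension 2. Summing over the 3-cycles gives $2N_3$. ∎

**Proof of Corollary C.** Let $\lambda$ be the constant-term functional, so that $\tau\lambda=\lambda$. For fixed $a,b$ and large $|j|$, we have $(\ell_j\lambda)(a,b)=\lambda(a)\lambda(b)$. The form in the corollary is the pointwise finite sum
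$$c=\sum_{j\ge1}(-1)^{j-1}(\ell_j\lambda-\ell_{-j}\lambda).$$
For $y=1$, the form $\psi$ attached to the $n$-th partial sum telescopes to
$$\ell_1\lambda-\ell_0\lambda+(-1)^{n-1}(\ell_{n+1}\lambda-\ell_{-n}\lambda).$$
The last term vanishes on any given pair $(a,b)$ once $n$ is large. So $(c,\lambda)$ is a Cayley pair, and $(c,0,0)$ defines an extension by (3.7).

Suppose $c=d\xi$. Then (3.5) gives an element of $R$ with $L_2$-component $\xi$ and $L_1$-component $\xi-\lambda$. Each component of an element of $R$ kills a nonzero ideal, as one sees by evaluating on multiples of the other three factors of $\Omega$. So $\lambda$ would kill a nonzero ideal. But the constant term kills no nonzero ideal of $\Bbbk[t^{\pm1}]$. ∎
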